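\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\kk{\mathbf{k}}
\def\F{\mathbf{F}}
\def\End{\mathrm{End}}
\def\Ker{\mathrm{Ker}\,}


\begin{document}

\title{Braid relations and the freeness of Marin's algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marin extended the Iwahori-Hecke algebra of a Coxeter system $(W,S)$ to an algebra $\mathcal{C}_W$, and found a basis for it, indexed by the pairs made of an element of $W$ and a finitely generated reflection subgroup. We give a short proof of this theorem, for all Coxeter systems, commutative ground rings and parameters. It uses left multiplication operators only. By a one-line identity, the set of vectors on which a braid relation holds is stable under the two operators involved. The relation then needs to be checked only on minimal coset representatives, where it is obvious. The freeness of the Iwahori-Hecke algebra is not assumed, and follows from the same argument.
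\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider a Coxeter system $(W,S)$ and a commutative ring $\kk$. The Iwahori-Hecke algebra $H_W$ has one generator for each $s \in S$, subject to the braid relations and to quadratic relations with coefficients in $\kk$. In \cite{MARIN}, I.~Marin introduced a larger algebra $\mathcal{C}_W$, modelled on the Yokonuma-Hecke algebras. Besides the braid generators $g_s$ it contains one idempotent for each reflection of $W$, and these idempotents enter the quadratic relations. The main theorem of \cite{MARIN} (theorem 3.4 there) provides a $\kk$-basis $e_{W_0}g_w$ of $\mathcal{C}_W$, where $w$ runs through $W$ and $W_0$ through the finitely generated reflection subgroups. Our purpose is to give a short proof of it, with no restriction on $(W,S)$, on $\kk$ or on the parameters (see theorem \ref{thm:main}).

For $W = \mathfrak{S}_n$ the algebra is the algebra of braids and ties of Aicardi and Juyumaya \cite{AJ}, whose dimension was determined by Ryom-Hansen \cite{RH} by means of a faithful module. In general, the proposed basis is easily seen to span. To show that it is independent, one defines operators $G_s$ imitating left multiplication by $g_s$ on a free module, and the difficulty is to show that they satisfy the braid relations. Marin adapts the classical method for $H_W$ (\cite{BOURBAKI}, IV \S 2, exercise 23). He introduces further operators imitating right multiplication, and checks that the left and right operators commute. This takes six cases, according to the lengths of $w$, $sw$, $wt$ and $swt$. Fasano, Fiorenza and Papi \cite{FFP} have placed this proof in an abstract setting, with the same six cases. The classical method is also the one used for related algebras in \cite{AD,SCHMIDT}. When $W$ is finite and the parameters are invertible, there is a different proof in \cite{LATTICE}. It decomposes $\mathcal{C}_W$ into matrix algebras, and relies on the topology of hyperplane complements and on the freeness of the Hecke algebras of all reflection subgroups.

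Our proof needs neither the right operators nor their six cases. Let $\Delta$ be the difference between the two sides of the braid relation for $G_s$ and $G_t$. The quadratic relations give at once an identity of the form
$$
\Delta G_s = (a_r - G_r)\Delta,
$$
where $r \in \{s,t\}$ and $a_r$ is a coefficient of the quadratic relation for $G_r$. Hence $\Ker \Delta$ is stable under $G_s$, and by symmetry under $G_t$. It visibly contains the basis vectors attached to the shortest elements of the cosets $\langle s,t \rangle w$. These generate the module under $G_s$ and $G_t$, so $\Delta = 0$.

The module and the spanning argument are those of \cite{MARIN}. Viewing this module as a free module over a commutative algebra, and isolating condition \eqref{eq:absorb} below, is done in \cite{FFP}. With scalar coefficients, the identity above amounts to the familiar computation which resolves the overlap of a quadratic relation with a braid relation in rewriting arguments (compare \cite{ELIAS}). Alternatives to the classical construction of $H_W$ have also been given by Eriksson \cite{ERIKSSON} and Casselman \cite{CASSELMAN}, and we claim no priority in the case of $H_W$. Our point is that this identity persists when the coefficients do not commute with the $G_s$, and that it replaces the whole two-sided computation.

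Section \ref{sect:prelim} lists the three textbook facts on Coxeter groups that we use. It also proves the one property of reflection subgroups that we need, for which \cite{MARIN} appeals to the theory of Dyer \cite{DYER}. The theorem is proved in section \ref{sect:free}. In section \ref{sect:general} we observe that the same proof gives the freeness criterion of \cite{FFP} under weaker assumptions.

\section{Preliminaries}
\label{sect:prelim}

\subsection{Coxeter groups}

The set $S$ may be infinite. We write $m_{st}$ for the order of $st$, $\ell$ for the length function, and $\mathcal{R}$ for the set of reflections, that is of conjugates of elements of $S$. Recall that $\ell(sw) = \ell(w) \pm 1$ for $s \in S$ and $w \in W$. The following facts can be found in \cite{BOURBAKI}, IV \S 1, Nos.~4, 5, 8 and exercise 3; for (C2) see also \cite{BB}, \S 2.4.

\begin{itemize}
\item[(C1)] Two reduced expressions of the same element are related by a sequence of braid moves (Matsumoto's theorem).
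\item[(C2)] Let $s \neq t$ in $S$. Each element of the dihedral group $\langle s,t \rangle$ has a reduced expression in the letters $s,t$; in particular, if $m_{st} < \infty$, the two alternating words of length $m_{st}$ are reduced. Each coset $\langle s,t \rangle w$ contains an element $d$ such that $\ell(yd) = \ell(y) + \ell(d)$ for all $y \in \langle s,t \rangle$.
\item[(C3)] Let $\F_2\mathcal{R}$ be the $\F_2$-vector space with basis $\mathcal{R}$, on which $W$ acts by conjugation. There is a map $N : W \to \F_2 \mathcal{R}$ such that $N(s) = s$ for $s \in S$ and $N(ww') = N(w) + w.N(w')$ for $w,w' \in W$.
\end{itemize}
In (C3), $N(w)$ is the sum of the reflections $r$ such that $\ell(rw) < \ell(w)$.

\subsection{Reflection subgroups}

Let $\mathcal{W}$ be the set of finitely generated reflection subgroups, that is of subgroups $\langle J \rangle$ with $J \subset \mathcal{R}$ finite, possibly empty. The next statement is due to Dyer (see \cite{DYER}, corollary 3.11), whose main tool is also the map $N$. A parity argument proves it without showing that reflection subgroups are Coxeter groups.

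\begin{lemma} \label{lem:conj}
Let $J \subset \mathcal{R}$ and $W_0 = \langle J \rangle$. Every $r \in W_0 \cap \mathcal{R}$ is $W_0$-conjugate to an element of $J$.
\end{lemma}
\begin{proof}
Let $\varphi$ be the linear form on $\F_2\mathcal{R}$ equal to $0$ on the $W_0$-conjugates of elements of $J$, and to $1$ on the other reflections. It is $W_0$-invariant, so $\varphi \circ N$ restricts to a group morphism $\chi : W_0 \to \F_2$. Let $r \in W_0 \cap \mathcal{R}$, and write $rw = ws$ with $w \in W$ and $s \in S$. Applying $N$ gives $N(r) + r.N(w) = N(w) + r$, and applying $\varphi$ gives $\chi(r) = \varphi(r)$. In particular $\chi$ vanishes on $J$, hence on $W_0$. Therefore $\varphi$ vanishes on $W_0 \cap \mathcal{R}$.
\end{proof}

\section{Freeness of the algebra $\mathcal{C}_W$}
\label{sect:free}

\subsection{Generators and idempotents}

Fix a commutative unital ring $\kk$ and a family $\underline{u} = (u_s)_{s \in S}$ in $\kk$ which takes equal values on conjugate elements of $S$. The $u_s$ need not be invertible. Following \cite{MARIN}, \S 3.1, the unital $\kk$-algebra $\mathcal{C}_W(\underline{u})$ has generators $g_s$ ($s \in S$) and $e_r$ ($r \in \mathcal{R}$), and the following relations, where $s,t \in S$ and $r,r' \in \mathcal{R}$:
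\begin{enumerate}
\item $g_s g_t g_s \cdots = g_t g_s g_t \cdots$, with $m_{st}$ factors on each side, if $s \neq t$ and $m_{st} < \infty$;
\item $e_r^2 = e_r$;
\item $e_r e_{r'} = e_{r'} e_r$;
\item $e_r e_{r'} = e_r e_{rr'r}$;
\item $g_s e_r = e_{srs} g_s$;
\item $g_s^2 = 1 + (u_s-1) e_s (1+g_s)$.
\end{enumerate}
By (C1) we may set $g_w = g_{s_1} \cdots g_{s_n}$ for any reduced expression $w = s_1 \cdots s_n$. For $J \subset \mathcal{R}$ finite, put $e_J = \prod_{r \in J} e_r$.

\begin{proposition} \label{prop:idem}
The element $e_J$ depends only on the subgroup $\langle J \rangle$.
\end{proposition}
\begin{proof}
By (3) and (4), the product $e_J e_r$ does not change when $r$ is conjugated by an element of $J$, hence by an element of $\langle J \rangle$. It equals $e_J$ when $r \in J$, and so, by lemma \ref{lem:conj}, for all $r \in \langle J \rangle \cap \mathcal{R}$. Thus $\langle J \rangle = \langle K \rangle$ implies $e_J = e_J e_K = e_K$.
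\end{proof}

We write $e_{W_0} = e_J$ when $W_0 = \langle J \rangle$. These are the elements denoted $e_{\bar{J}}$ in \cite{MARIN}.

\subsection{Structure as a module}

\begin{theorem}[Marin] \label{thm:main}
The elements $e_{W_0} g_w$, for $(W_0,w) \in \mathcal{W} \times W$, form a basis of the $\kk$-module $\mathcal{C}_W(\underline{u})$. For finite $W$, this module is thus free of rank $|W| \cdot |\mathcal{W}|$.
\end{theorem}

\begin{proof}
\emph{Spanning.} The span of these elements contains $1$ and is stable under left multiplication by the $e_r$. It is also stable under left multiplication by the $g_s$. Indeed $g_s e_{W_0} = e_{sW_0s} g_s$, and $g_s g_w$ is either $g_{sw}$ or $g_s^2 g_{sw} = g_{sw} + (u_s-1) e_s (g_{sw} + g_w)$. So this span is the whole algebra.

\medskip

\emph{The operators.} Let $E$ be the commutative unital $\kk$-algebra with basis $(\eps_{W_0})_{W_0 \in \mathcal{W}}$ and product $\eps_{W_0} \eps_{W_1} = \eps_{\langle W_0,W_1 \rangle}$. The group $W$ acts on $E$ by the automorphisms $w(\eps_{W_0}) = \eps_{wW_0w^{-1}}$. For $s \in S$, put $a_s = (u_s-1) \eps_{\langle s \rangle}$ and $b_s = 1 + a_s$. Then
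\begin{gather}
w(a_s) = a_r \ \text{ and } \ w(b_s) = b_r \quad \text{whenever } r,s \in S,\ w \in W \text{ and } ws = rw, \label{eq:equiv} \\
a_s \, s(x) = a_s \, x \quad \text{for all } s \in S \text{ and } x \in E, \label{eq:absorb}
\end{gather}
the latter because $\langle s, sW_0s \rangle = \langle s, W_0 \rangle$.

Let $V$ be the free $E$-module with basis $(v_w)_{w \in W}$. We regard the elements of $E$ as operators on $V$, and define $G_s \in \End_{\kk}(V)$ by setting, for $x \in E$,
$$
G_s(x v_w) =
\begin{cases}
s(x)\, v_{sw} & \text{if } \ell(sw) > \ell(w), \\
s(x)\, (a_s v_w + b_s v_{sw}) & \text{if } \ell(sw) < \ell(w).
\end{cases}
$$
By construction $G_s x = s(x) G_s$ for $x \in E$, and
\begin{equation} \label{eq:up}
G_{s_1} \cdots G_{s_n} (x v_w) = y(x)\, v_{yw} \quad \text{if } y = s_1 \cdots s_n \text{ and } \ell(yw) = n + \ell(w).
\end{equation}

\medskip

\emph{The quadratic relations.} Let $Q = G_s^2 - a_s G_s - b_s$. If $\ell(sw) > \ell(w)$, then by \eqref{eq:absorb}
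$$
Q(x v_w) = x (a_s v_{sw} + b_s v_w) - a_s\, s(x)\, v_{sw} - b_s x v_w = 0.
$$
Since $s$ fixes $a_s$ and $b_s$, the operator $Q$ commutes with $G_s$. So it also vanishes on $G_s(E v_w) = E v_{sw}$. Hence $G_s^2 = a_s G_s + b_s$ on all of $V$.

\medskip

\emph{The braid relations.} Let $s \neq t$ in $S$ with $m = m_{st} < \infty$, and
$$
\Delta = \underbrace{\cdots G_t G_s}_{m} - \underbrace{\cdots G_s G_t}_{m}.
$$
We have $\Delta = Z G_s - G_r Z$, where $Z = \cdots G_s G_t$ has $m-1$ factors and $G_r$ is the leftmost factor of the second product. The corresponding element $z = \cdots st$ of $W$ satisfies $zs = rz$, by the braid relation in $W$. Since $Zx = z(x)Z$ for $x \in E$, \eqref{eq:equiv} gives $Z a_s = a_r Z$ and $Z b_s = b_r Z$. Therefore
$$
\Delta G_s + G_r \Delta = Z G_s^2 - G_r^2 Z = Z(a_s G_s + b_s) - (a_r G_r + b_r) Z = a_r \Delta.
$$
It follows that $\Ker \Delta$ is stable under $G_s$. Exchanging $s$ and $t$ only changes the sign of $\Delta$, so $\Ker \Delta$ is stable under $G_t$ too.

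Now take any coset $\langle s,t \rangle d$, with $d$ as in (C2). By \eqref{eq:up}, both products in $\Delta$ send $x v_d$ to $(zs)(x)\, v_{zsd}$, so $E v_d \subset \Ker \Delta$. If $y \in \langle s,t \rangle$ has the reduced expression $s_1 \cdots s_n$ in the letters $s,t$, then \eqref{eq:up} and the stability of $\Ker \Delta$ give
$$
E v_{yd} = G_{s_1} \cdots G_{s_n} (E v_d) \subset \Ker \Delta.
$$
The cosets cover $W$, hence $\Delta = 0$.

\medskip

\emph{Independence.} The assignment $g_s \mapsto G_s$, $e_r \mapsto \eps_{\langle r \rangle}$ makes $V$ a $\mathcal{C}_W(\underline{u})$-module. Indeed, relations (2)--(4) hold in $E$, relation (5) is a case of $G_s x = s(x) G_s$, and (6) and (1) have just been proved. By \eqref{eq:up}, the element $e_{W_0} g_w$ sends $v_1$ to $\eps_{W_0} v_w$. These vectors form a $\kk$-basis of $V$, so the $e_{W_0} g_w$ are linearly independent.
\end{proof}

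\section{Generalization to other coefficient algebras}
\label{sect:general}

In checking the quadratic and braid relations, we used nothing about the commutative algebra $E$ and its elements $a_s,b_s$ beyond \eqref{eq:equiv} and \eqref{eq:absorb}. So let now $E$ be any commutative unital $\kk$-algebra on which $W$ acts by automorphisms, and let $a_s,b_s \in E$, for $s \in S$, satisfy \eqref{eq:equiv}. Let $\mathcal{H}$ be the $\kk$-algebra obtained by adjoining to $E$ generators $g_s$, subject to the braid relations and to
$$
g_s x = s(x) g_s \quad (x \in E), \qquad g_s^2 = a_s g_s + b_s.
$$

\begin{proposition} \label{prop:general}
The elements $g_w$, $w \in W$, form a basis of $\mathcal{H}$ as a left $E$-module if and only if \eqref{eq:absorb} holds.
\end{proposition}
\begin{proof}
They span $\mathcal{H}$ as before. If \eqref{eq:absorb} holds, the proof of theorem \ref{thm:main} makes $V = \bigoplus_w E v_w$ an $\mathcal{H}$-module in which $x g_w$ sends $v_1$ to $x v_w$, so they are independent. Conversely, $g_s^2$ commutes with every $x \in E$, which gives $a_s(s(x) - x) g_s = 0$. If the $g_w$ are independent, \eqref{eq:absorb} follows.
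\end{proof}

This criterion, including the argument for its necessity, is due to Fasano, Fiorenza and Papi \cite{FFP} in the case where $E$ is free over $\kk$, $b_s$ is invertible and $a_s = 1 - b_s$. For $E = \kk$ condition \eqref{eq:absorb} is automatic, and proposition \ref{prop:general} is the basis theorem for the Iwahori-Hecke algebra with arbitrary parameters.

\end{document}
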